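\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\vec}{\boldsymbol}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uh}{u_{\tau,h}}
\newcommand{\qh}{\vec q_{\tau,h}}
\newcommand{\pr}{\pi_\tau}
\newcommand{\pq}{\widetilde\pi_\tau}
\newcommand{\Rh}{\mathcal R_h}
\newcommand{\Gh}{\vec G_h}
\newcommand{\hm}{h_{\min}}
\newcommand{\Eo}{\mathcal E_{\tau,h}}
\newcommand{\Be}{B_{\mathrm e}}
\newcommand{\Bo}{B_{\mathrm o}}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}
\newtheorem{cor}[defi]{Corollary}
\newenvironment{mproof}{\paragraph{Proof.}}{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp error estimates for continuous Galerkin--Petrov and mixed finite element
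approximations of parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bfseries Abstract.}
Continuous Galerkin--Petrov methods of degree $r$ in time, combined with mixed finite
elements of degree $p$ in space, give locally conservative approximations of transient
diffusion. We determine their rates of convergence. The scalar variable and the flux
converge with the optimal order $\tau^{r+1}+h^{p+1}$ in $L^\infty(L^2)$, for
heterogeneous diffusion matrices, on arbitrary time meshes and without any assumption on
a dual problem. In the natural norm of $L^2(\vec H(\mathrm{div}))$ the optimal order,
which earlier computations suggested, fails in general, even for smooth solutions. For
even $r$ and quasi-uniform meshes the error contains a further term of the exact size
$\tau^{r+2}(\tau+h)^{-3/2}$, unless the time derivative of order $r+1$ of the source
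term vanishes on the boundary. For odd $r$ the loss is governed by the total variation
of the step sizes. A local post-processing restores the optimal order on every time mesh.
\end{abstract}

\section{Introduction}
\label{Sec:Intro}

In models of flow and transport in porous media the flux of one equation usually becomes
the transport velocity of another. Its divergence then enters the mass balance of the
transported species. One therefore wants to control the flux error in
$\vec H(\mathrm{div};\Omega)$, on the whole time interval and for heterogeneous
materials. Mixed finite element methods (MFEM; cf.\ \cite{BBF}) provide such control for
stationary problems. We study to what extent it survives a higher order variational
discretization in time.

The continuous Galerkin--Petrov method cGP($r$) with conforming elements in space was
analyzed for the heat equation by Aziz and Monk \cite{AM}; cf.\ also \cite{Sch}. A recent
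account with estimates that are uniform in time is given in \cite{Gom}. As a space-time
method cGP($r$) is only conditionally inf-sup stable \cite{AS,LRS}. With Gaussian
quadrature it coincides with the $r$-stage Gauss Runge--Kutta method \cite{AMN}, whose
stage values satisfy maximal regularity estimates \cite{KLL}. For the Stokes equations,
pressure values in the Gauss points of neighbouring subintervals are post-processed in
\cite{HST,ABMS}.

It is well known that Runge--Kutta methods lose accuracy for stiff problems. For the
Gauss methods, and for the role of the parity of $r$ and of variable steps, we refer to
\cite{BHV,DKS,Kra} and \cite[Sec.\ IV.15]{HW}. Fractional orders that depend on the
boundary conditions were established for partial differential equations in Lebesgue
norms by Ostermann and Roche \cite{OR} and in the energy norm by Lubich and Ostermann
\cite{LO}. In \cite{RSSZ} the loss in spatial derivatives is traced to boundary layers
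of width $\tau^{1/2}$, under an assumption that excludes the Gauss methods with an even
number of stages.

Mixed semidiscretizations of parabolic problems go back to Johnson and Thom\'ee
\cite{JT}. The fully discrete scheme cGP($r$)--MFEM($p$) was analyzed by Bause, Radu and
K\"ocher \cite{BRK}, which is the work closest to ours. Their main result
\cite[Thm.\ 4.6]{BRK} bounds the error in $L^2(I;L^2(\Omega))$ by $c(\tau^r+h^{p+1})$,
for the scalar variable and, if the diffusion matrix is a constant multiple of the
identity, for the flux. The order $r+1$ is obtained for the scalar variable only, under
a condition (R${}_{\mathrm{mix}}$) on the dual problem and for interpolated right-hand
sides. All of these bounds assume regularity of a semidiscrete solution. Left open in
\cite{BRK} are the removal of (R${}_{\mathrm{mix}}$), the order $r+1$ for the flux,
general diffusion matrices, and an estimate in $L^2(I;\vec H(\mathrm{div};\Omega))$. In
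the latter norm their computations show the order $r+1$; cf.\ \cite[Rem.\ 4.7]{BRK}.

Here we answer these four questions. The results are collected in Thm.\
\ref{Thm:Main}. For heterogeneous and anisotropic diffusion, arbitrary time meshes and
sufficiently regular exact solutions we first show that
\begin{equation}
\label{Eq:Intro1}
\|u-\uh\|_{L^\infty(I;L^2(\Omega))}+\|\vec q-\qh\|_{L^\infty(I;\vec L^2(\Omega))}
\le C(\tau^{r+1}+h^{p+1})\,.
\end{equation}
This step combines the temporal projection of \cite{AM} with the elliptic projection of
\cite{JT}. Our principal contribution concerns the divergence. If the scheme is started
from the elliptic projection, then
\begin{equation}
\label{Eq:Intro2}
\|\vec q-\qh\|_{L^2(I;\vec H(\mathrm{div};\Omega))}
\le C\Big(\tau^{r+1}+h^{p+1}
+\min\big\{\mu\,\tau^{r+1/2},\,\tau^{r+2}\hm^{-3/2}\big\}\Big)\,,
\end{equation}
where $\hm$ is the smallest cell diameter, $\mu=1$ for even $r$, and $\mu$ is the total
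variation of the step sizes for odd $r$. The last term is absent if the source term
satisfies $\partial_t^{r+1}f=0$ on $\partial\Omega$. For \emph{every} other smooth
solution we prove a matching lower bound. For even $r$ it holds on quasi-uniform meshes
with any relation between $\tau$ and $h$. For odd $r$ it holds for alternating steps,
with $\mu$ of any size and $h\le c\tau$. The rate observed in \cite{BRK} is thus due to
the test solution used there. A polynomial profile in the same setting gives the order
$5/2$ instead of $3$. To the best of our knowledge, neither \eqref{Eq:Intro2} nor the
lower bound has been obtained before. Finally, a least squares variant of the
post-processing in \cite{HST,ABMS} removes the last term of \eqref{Eq:Intro2} on every
time mesh.

Sec.\ \ref{Sec:Scheme} introduces the scheme. In Sec.\ \ref{Sec:Opt} we prove its unique
solvability, the estimate \eqref{Eq:Intro1} and the estimate for the post-processed
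flux. Sec.\ \ref{Sec:Div} contains the upper and lower bounds for the divergence and the
main theorem. Examples follow in Sec.\ \ref{Sec:Ex} and conclusions in Sec.\
\ref{Sec:Concl}. No result of \cite{BRK} is used in the proofs.

\section{The fully discrete variational scheme}
\label{Sec:Scheme}

\subsection{Notation and preliminaries}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded polygonal or polyhedral Lipschitz
domain with outer normal $\vec n$, and let $I=(0,T]$. We write $\la\cdot,\cdot\ra$ and
$\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$ and $\|\cdot\|_m$ for the
norm of $H^m(\Omega)$. Further,
\[
W=L^2(\Omega)\,,\qquad \vec V=\vec H(\mathrm{div};\Omega)\,,\qquad
\|\vec v\|_{\vec V}^2=\|\vec v\|^2+\|\nabla\cdot\vec v\|^2\,.
\]
The matrix $\vec D=\vec D(\vec x)$ is measurable and symmetric, with eigenvalues in an
interval $[D_m,D_M]\subset(0,\infty)$. Hence
$\|\vec v\|_*:=\la\vec D^{-1}\vec v,\vec v\ra^{1/2}$ is equivalent to $\|\vec v\|$. The
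operator $Aw=-\nabla\cdot(\vec D\nabla w)$ with domain
$D(A)=\{w\in H^1_0(\Omega)\mid\vec D\nabla w\in\vec V\}$ is self-adjoint and positive
definite in $W$ and has a compact inverse.

Constants $c$ depend only on $\Omega$, $T$, $D_m$, $D_M$, the degrees $r$, $p$ and the
shape regularity of the spatial meshes. Constants $C$ may also depend on the exact
solution and on the constants in mesh conditions that are explicitly assumed. Neither
depends on $\tau$ or $h$. We write $a\simeq b$ for two-sided bounds with such constants.

\subsection{Problem formulation}

We consider the problem
\begin{equation}
\label{Eq:Prob}
\partial_tu+\nabla\cdot\vec q=f\,,\quad \vec q=-\vec D\nabla u\quad\text{in }\Omega\times I\,,
\qquad u=0\quad\text{on }\partial\Omega\times I\,,\qquad u(0)=u_0\,,
\end{equation}
so that $\nabla\cdot\vec q=Au$. We put $\vec q_0=\vec q(0)$. Two levels of regularity
are used.

\medskip\noindent
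\textbf{Regularity condition (R${}_1$).}
\emph{It holds that $u\in H^{r+2}(I;W)\cap H^{r+1}(I;D(A))$. We put}
\[
M_1=\|\partial_t^{r+2}u\|_{L^2(I;W)}+\|A\partial_t^{r+1}u\|_{L^2(I;W)}\,.
\]
\textbf{Regularity condition (R${}_2$).}
\emph{It holds that $u\in H^{r+3}(I;H^1_0(\Omega))$ and $f\in H^{r+2}(I;H^1(\Omega))$.
We denote the sum of these two norms by $M_2$.}

\medskip
Since $Au=f-\partial_tu$, condition (R${}_1$) is the temporal regularity required in
\cite[Thm.\ 3.10]{BRK} for the order $r$, and (R${}_2$) implies (R${}_1$) with
$M_1\le cM_2$. The embedding
$H^1(I;W)\cap L^2(I;D(A))\subset C(\overline I;H^1_0(\Omega))$ (cf.\
\cite[Ch.\ 1, Thm.\ 3.1]{LM}) gives
\begin{equation}
\label{Eq:Embed}
\|\partial_t^{r+1}u\|_{L^\infty(I;W)}+\|\partial_t^{r+1}\vec q\|_{L^\infty(I;\vec L^2(\Omega))}
\le cM_1\,.
\end{equation}

\begin{rem}
Condition (R${}_{\mathrm{mix}}$) of \cite{BRK} requires that the solution of
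$-\partial_tz+Az=g$, $z(T)=0$, satisfies
$\|\partial_t\vec D\nabla z\|_{L^2(I;\vec V)}\le c\|g\|_{L^2(I;W)}$ for all $g$. It
holds for no choice of $\Omega$ and $\vec D$. Indeed, let $g=\varphi$ with
$A\varphi=\lambda\varphi$ and $\|\varphi\|=1$. Then
$\partial_tz=-e^{-\lambda(T-t)}\varphi$, and
$\|A\partial_tz\|^2_{L^2(I;W)}=\frac\lambda2(1-e^{-2\lambda T})$ is unbounded as
$\lambda\to\infty$.
\end{rem}

\subsection{Discretization in time}

Let $r\ge1$ and let $0=t_0<\dots<t_N=T$ be an arbitrary partition. We put
$I_n=(t_{n-1},t_n]$, $\tau_n=t_n-t_{n-1}$ and $\tau=\max_n\tau_n$. For a Hilbert space
$X$, let $\mathcal Y^k(X)$ be the space of functions whose restrictions to the $I_n$
belong to the polynomial spaces $\P_k(I_n;X)$, and let
$\mathcal X^r(X)=\mathcal Y^r(X)\cap C(\overline I;X)$.

By $L_k$ we denote the Legendre polynomial of degree $k$ on $\hat I=[0,1]$, with
$L_k(1)=1$ and $L_k(0)=(-1)^k$, and by $L_{n,k}$ its affine transform to $I_n$. The
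zeros $t_{n,1},\dots,t_{n,r}$ of $L_{n,r}$ are the Gauss points, with weights
$\tau_n\hat\omega_i$. Let $\pr$ be the $L^2(I)$ projection onto $\mathcal Y^{r-1}(X)$
and $\pr^{\mathrm G}$ the interpolation in the Gauss points onto the same space.
Throughout, $\pq$ stands for one of these two operators. On $\mathcal Y^r(X)$ they
agree, since both delete the multiple of $L_{n,r}$ from the Legendre expansion. From
$|L_{n,r}(t_{n-1})|=1$ and scaling we get
\begin{equation}
\label{Eq:Equiv}
\|y\|^2_{L^2(I_n;X)}\simeq\tau_n\|y\|^2_{L^\infty(I_n;X)}
\simeq\|\pr y\|^2_{L^2(I_n;X)}+\tau_n\|y(t_{n-1})\|_X^2
\quad\text{for }y\in\P_r(\overline I_n;X)\,,
\end{equation}
with constants depending on $r$ only. As in \cite{AM} we use the operator
\[
I_\tau w(t)=w(0)+\int_0^t\pr\partial_tw\ud s\,,\qquad I_\tau:H^1(I;X)\to\mathcal X^r(X)\,.
\]
It satisfies $I_\tau w(t_n)=w(t_n)$ and therefore acts on each subinterval separately.
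The following lemma identifies the leading term of the truncation error. It is proved in
the appendix.

\begin{lemm}
\label{Lem:Time}
Let $\mathcal T_1w=\pq(w-I_\tau w)$ and $\mathcal T_2w=(\pq-\pr)w$. For
$s\in\{2,\infty\}$ and $i=1,2$ it holds that
\begin{equation}
\label{Eq:Time1}
\|w-I_\tau w\|_{L^s(I_n;X)}+\|\mathcal T_iw\|_{L^s(I_n;X)}
\le c\tau_n^{r+1}\|\partial_t^{r+1}w\|_{L^s(I_n;X)}\,.
\end{equation}
There are numbers $\kappa_1\ne0$ and $\kappa_2$, depending only on $r$ and the choice of
$\pq$, such that
\begin{equation}
\label{Eq:Time2}
\big\|\mathcal T_iw-\kappa_i\tau_n^{r+1}\partial_t^{r+1}w(t_n)L_{n,r-1}\big\|_{L^\infty(I_n;X)}
\le c\tau_n^{r+1}\|\partial_t^{r+2}w\|_{L^1(I_n;X)}\,.
\end{equation}
\end{lemm}

\subsection{Discretization in space by mixed finite elements}

Let $W_h\times\vec V_h\subset W\times\vec V$ be the Raviart--Thomas pair of degree
$p\ge0$ on a shape regular mesh of simplices, parallelograms or parallelepipeds. The
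largest and smallest cell diameters are $h$ and $\hm$. Let $P_h$ and $\vec P_h$ be the
$L^2$ projections onto $W_h$ and $\vec V_h$, and let
$\vec\Pi_h:\vec H^1(\Omega)\to\vec V_h$ be the canonical interpolation. We only use the
following standard properties; cf.\ \cite{BBF}. It holds that
$\nabla\cdot\vec V_h=W_h$, and each $w_h\in W_h$ equals $\nabla\cdot\vec v_h$ for some
$\vec v_h\in\vec V_h$ with $\|\vec v_h\|\le c\|w_h\|$. (The analysis in \cite{BRK} rests
on this property as well.) Moreover, for $1\le m\le p+1$,
\begin{gather}
\nabla\cdot\vec\Pi_h\vec v=P_h\nabla\cdot\vec v\,,\qquad
\|\vec v-\vec\Pi_h\vec v\|\le ch^m\|\vec v\|_m\,,\qquad
\|w-P_hw\|\le ch^m\|w\|_m\,,\label{Eq:Approx}\\
\|\nabla\cdot\vec v_h\|\le c\hm^{-1}\|\vec v_h\|\quad\text{for }\vec v_h\in\vec V_h\,.
\label{Eq:Inv}
\end{gather}

We define the discrete flux operator $\Gh:W\to\vec V_h$ and $A_h:W_h\to W_h$ by
\[
\la\vec D^{-1}\Gh w,\vec v_h\ra=\la w,\nabla\cdot\vec v_h\ra\quad
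\text{for all }\vec v_h\in\vec V_h\,,\qquad A_hw_h=\nabla\cdot\Gh w_h\,.
\]
Then $\Gh=\Gh P_h$. For $w\in H^1_0(\Omega)$, integration by parts shows that $\Gh w$ is
the $\|\cdot\|_*$-orthogonal projection of $-\vec D\nabla w$ onto $\vec V_h$. The
operator $A_h$ is symmetric, since $\la A_hw_h,z_h\ra=\la\vec D^{-1}\Gh w_h,\Gh z_h\ra$.
Testing the definition of $\Gh w_h$ with the field $\vec v_h$ from above gives
\begin{equation}
\label{Eq:Poinc}
\|w_h\|\le c\|\Gh w_h\|_*=c\|A_h^{1/2}w_h\|\,.
\end{equation}
By \eqref{Eq:Inv} and \eqref{Eq:Poinc} the eigenvalues of $A_h$ lie in $(0,c\hm^{-2}]$.
The elliptic projection of \cite{JT} is $\Rh=A_h^{-1}P_hA:D(A)\to W_h$. Its error is
measured by the seminorm
\[
e_h(w)=\|w-\Rh w\|+\|\vec D\nabla w+\Gh\Rh w\|\,.
\]
The classical estimate
\begin{equation}
\label{Eq:Ell}
e_h(w)\le ch^m\big(\|w\|_m+\|\vec D\nabla w\|_m\big)\,,\qquad 1\le m\le p+1\,,
\end{equation}
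needs no elliptic regularity; its proof is recalled in the appendix.

The scheme cGP($r$)--MFEM($p$) reads as follows: \emph{Find
$\{\uh,\qh\}\in\mathcal X^r(W_h)\times\mathcal X^r(\vec V_h)$ such that}
\begin{align}
\int_0^T\la\partial_t\uh+\nabla\cdot\qh,w\ra\ud t&=\int_0^T\la\pq f,w\ra\ud t\,,
\label{Eq:S1}\\
\int_0^T\big(\la\vec D^{-1}\qh,\vec v\ra-\la\uh,\nabla\cdot\vec v\ra\big)\ud t&=0
\label{Eq:S2}
\end{align}
\emph{for all $\{w,\vec v\}\in\mathcal Y^{r-1}(W_h)\times\mathcal Y^{r-1}(\vec V_h)$,
with one of the initial conditions}
\begin{align}
\uh(0)&=P_hu_0\,,&\qh(0)&=\vec P_h\vec q_0\,,\label{Eq:IV1}\\
\uh(0)&=\Rh u_0\,,&\qh(0)&=\Gh\Rh u_0\,.\label{Eq:IV2}
\end{align}
The choice $\pq=\pr^{\mathrm G}$ with \eqref{Eq:IV1} is the fully discrete scheme of
\cite{BRK}. The choice $\pq=\pr$ means that $f$ is integrated exactly. The conditions
\eqref{Eq:IV1} and \eqref{Eq:IV2} coincide if $\vec q_0\in\vec V_h$, in particular if
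$u_0=0$. Unless stated otherwise, our results hold for all four combinations.

\section{Existence and uniqueness of the approximation and optimal order error estimates}
\label{Sec:Opt}

\subsection{Existence, uniqueness and stability}

We start with one time step for one eigenfunction of $A_h$. Let
\[
B(x)=\sum_{j=0}^rL_r^{(j)}(1)\,x^j=\sum_{j=0}^r\frac{(r+j)!}{j!\,(r-j)!}\,x^j
=\Be(x)+\Bo(x)\,,
\]
where $\Be$ and $\Bo$ are the even and the odd part of $B$. For $z>0$ we put
\[
R(z)=(-1)^r\,\frac{B(-1/z)}{B(1/z)}\,,\qquad S(z)=\frac2{B(1/z)}\,.
\]
The function $R$ is the familiar diagonal Pad\'e approximation of $e^{-z}$.

\begin{lemm}
For all $z>0$ it holds that $|R(z)|<1$, $0<S(z)\le2$ and
\begin{gather}
S(z)\le(1+z)(1-|R(z)|)\,,\qquad z\le c(1+z^2)(1-|R(z)|)\,,\label{Eq:RS1}\\
|1-(-1)^rR(z)|+|2-S(z)|\le c/z\,,\label{Eq:RS2}\\
S(z)=(1-R(z))/\Be(1/z)\quad\text{if $r$ is odd}\,.\label{Eq:RS3}
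\end{gather}
\end{lemm}

\begin{mproof}
We evaluate all polynomials at $1/z$. Then $(-1)^rR=(\Be-\Bo)/B$, so that
$1-|R|=2\min\{\Be,\Bo\}/B$. The bounds $\Be\ge1$ and $\Bo\ge1/z$ give $|R|<1$, $S\le2$
and the first inequality in \eqref{Eq:RS1}. Each monomial of one part of $B$ has a
neighbour with positive coefficient in the other part. Hence
$B\le c(z+1/z)\min\{\Be,\Bo\}$, which is the second inequality. Further,
$1-(-1)^rR=2\Bo/B$ and $2-S=2(B-1)/B$ with $\Bo\le B-1\le cB/z$, which proves
\eqref{Eq:RS2}. For odd $r$ we have $1-R=2\Be/B$, which proves \eqref{Eq:RS3}.
\end{mproof}

\begin{lemm}[One time step]
\label{Lem:Step}
Let $z>0$, $y_0\in\R$ and $g\in\P_{r-1}(\hat I)$, and let $\hat\pi$ be the
$L^2(\hat I)$ projection onto $\P_{r-1}(\hat I)$. There is a unique $y\in\P_r(\hat I)$
with $z^{-1}y'+\hat\pi y=g$ and $y(0)=y_0$. It satisfies
\begin{equation}
\label{Eq:Step}
\|y\|_{L^\infty(\hat I)}\le c\big(|y_0|+\min\{1,z\}\|g\|_{L^2(\hat I)}\big)\,,\qquad
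|y(1)-R(z)y_0|\le c\|g\|_{L^2(\hat I)}\,.
\end{equation}
For $g=L_{r-1}$ it holds that $y(1)=R(z)y_0+S(z)$.
\end{lemm}

\begin{mproof}
We square the equation and integrate. Since $y'\in\P_{r-1}(\hat I)$, this gives
\[
z^{-2}\|y'\|^2_{L^2(\hat I)}+\|\hat\pi y\|^2_{L^2(\hat I)}+z^{-1}y(1)^2
=z^{-1}y_0^2+\|g\|^2_{L^2(\hat I)}\,.
\]
Uniqueness follows, and existence is obtained by counting dimensions. The first estimate
in \eqref{Eq:Step} follows from the bound for $y'$ if $z\le1$, and from the bound for
$\hat\pi y$ together with \eqref{Eq:Equiv} if $z\ge1$.

Now let $v=\sum_{j=0}^rz^{-j}L_r^{(j)}$. Then $z^{-1}v'=v-L_r$, $v(1)=B(1/z)$ and
$v(0)=(-1)^rB(-1/z)$. Testing the equation with $v'\in\P_{r-1}(\hat I)$ yields
\[
\int_0^1gv'\ud s=\int_0^1\big(y'(v-L_r)+yv'\big)\ud s=y(1)v(1)-y_0v(0)
=B(1/z)\big(y(1)-R(z)y_0\big)\,.
\]
The second estimate in \eqref{Eq:Step} follows from $\|v'\|_{L^2(\hat I)}\le cB(1/z)$.
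For $g=L_{r-1}$ the left-hand side equals
$\int_0^1L_{r-1}L_r'\ud s=[L_{r-1}L_r]_0^1=2$ by orthogonality.
\end{mproof}

\begin{lemm}[Stability]
\label{Lem:Stab}
For given $\theta(0)\in W_h$ and $g\in\mathcal Y^{r-1}(W_h)$ the equation
$\partial_t\theta+A_h\pr\theta=g$ has a unique solution $\theta\in\mathcal X^r(W_h)$, and
\[
\|A_h^{1/2}\theta\|_{L^\infty(I;W)}+\|A_h\pr\theta\|_{L^2(I;W)}
\le c\big(\|A_h^{1/2}\theta(0)\|+\|g\|_{L^2(I;W)}\big)\,.
\]
\end{lemm}

\begin{mproof}
Let $\varphi$ run through an orthonormal basis of $W_h$ with
$A_h\varphi=\lambda\varphi$. On $I_n$ the equation means that the functions
\begin{equation}
\label{Eq:Mode}
y(s)=\la A_h\theta(t_{n-1}+s\tau_n),\varphi\ra
\end{equation}
solve the problem of Lemma \ref{Lem:Step} with $z=\tau_n\lambda$ and right-hand side
$\la g(t_{n-1}+s\tau_n),\varphi\ra$. This gives existence and uniqueness. Taking squared
norms in the equation and integrating, we find
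\[
\|\partial_t\theta\|^2_{L^2(0,t_n;W)}+\|A_h\pr\theta\|^2_{L^2(0,t_n;W)}
+\|A_h^{1/2}\theta(t_n)\|^2=\|A_h^{1/2}\theta(0)\|^2+\|g\|^2_{L^2(0,t_n;W)}\,.
\]
For $t\in I_n$ we square the first estimate in \eqref{Eq:Step}, use
$\min\{1,z\}^2\le z$, divide by $\lambda$ and sum over the basis. The result is
$\|A_h^{1/2}\theta(t)\|^2\le c(\|A_h^{1/2}\theta(t_{n-1})\|^2+\|g\|^2_{L^2(I_n;W)})$,
which completes the proof.
\end{mproof}

Let $\chi\in\mathcal X^r(\R)$ be given by $\chi=(-1)^{rn}L_{n,r}$ on $I_n$. It satisfies
$\chi(0)=1$ and $|\chi|\le1$, and it spans the kernel of $\pr$ in $\mathcal X^r(\R)$.

\begin{theorem}[Existence and uniqueness]
The scheme \eqref{Eq:S1}, \eqref{Eq:S2} has a unique solution for given initial values.
With $\vec b_h=\qh(0)-\Gh\uh(0)$ it is characterized by
\begin{equation}
\label{Eq:Red}
\partial_t\uh+A_h\pr\uh=P_h\pq f\,,\qquad \qh=\Gh\uh+\chi\,\vec b_h\,.
\end{equation}
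\end{theorem}

\begin{mproof}
Eq.\ \eqref{Eq:S2} states that $\pr(\qh-\Gh\uh)=\vec0$. This is equivalent to the second
identity in \eqref{Eq:Red}. With it, \eqref{Eq:S1} becomes the first identity, to which
Lemma \ref{Lem:Stab} applies.
\end{mproof}

\subsection{Error estimates for the scalar variable and the flux}

We compare the fully discrete solution directly with the exact one. Let
\[
\rho=u-\Rh u\,,\qquad\vec\sigma=\vec q-\Gh\Rh u\,,\qquad\theta=\uh-I_\tau\Rh u\,,
\]
and let the spatial approximation error be measured by
\[
\eta_h=e_h(u_0)+\|e_h(\partial_tu)\|_{L^2(I)}\,.
\]
From $\partial_tI_\tau=\pr\partial_t$, $\pr I_\tau=\pq I_\tau$, $A_h\Rh=P_hA$ and
$f=\partial_tu+Au$ we obtain the error equation
\begin{equation}
\label{Eq:ErrEq}
\partial_t\theta+A_h\pr\theta=g:=P_h\big(\mathcal T_1Au+\mathcal T_2\partial_tu+\pr\partial_t\rho\big)\,.
\end{equation}
By \eqref{Eq:Red} the errors split as
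\begin{align}
u-\uh&=(u-I_\tau u)+I_\tau\rho-\theta\,,\label{Eq:Sp1}\\
\vec q-\qh&=(\vec q-I_\tau\vec q)+I_\tau\vec\sigma-\Gh\theta-\chi\,\vec b_h\,,\label{Eq:Sp2}\\
P_h\nabla\cdot(\vec q-\qh)&=P_h(Au-I_\tau Au)-A_h\theta-\chi\,\nabla\cdot\vec b_h\,.\label{Eq:Sp3}
\end{align}

\begin{theorem}[Optimal order error estimate]
\label{Thm:Opt}
Let (R${}_1$) be satisfied. Then it holds that
\begin{multline*}
\|u-\uh\|_{L^\infty(I;W)}+\|\vec q-\qh\|_{L^\infty(I;\vec L^2(\Omega))}\\
+\|\pr P_h\nabla\cdot(\vec q-\qh)\|_{L^2(I;W)}\le c\,(M_1\tau^{r+1}+\eta_h)\,.
\end{multline*}
\end{theorem}

\begin{mproof}
Firstly, we consider the initial values. For \eqref{Eq:IV2} we have $\theta(0)=0$ and
$\vec b_h=\vec0$. For \eqref{Eq:IV1}, the field $\Gh\theta(0)=\Gh u_0-\Gh\Rh u_0$ is the
$\|\cdot\|_*$-orthogonal projection of $\vec\sigma(0)$. Further,
$\vec b_h=\vec P_h\vec q_0-\Gh u_0$ is the difference of two best approximations of
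$\vec q_0$ from $\vec V_h$ in equivalent norms. In both cases
\begin{equation}
\label{Eq:Init}
\|A_h^{1/2}\theta(0)\|+\|\vec b_h\|\le c\|\vec\sigma(0)\|\le c\,e_h(u_0)\,.
\end{equation}
Secondly, \eqref{Eq:Time1} gives $\|g\|_{L^2(I;W)}\le c(M_1\tau^{r+1}+\eta_h)$. Lemma
\ref{Lem:Stab} and \eqref{Eq:Poinc} then yield
\begin{equation}
\label{Eq:Theta}
\|\theta\|_{L^\infty(I;W)}+\|\Gh\theta\|_{L^\infty(I;\vec L^2(\Omega))}
+\|A_h\pr\theta\|_{L^2(I;W)}\le c\,(M_1\tau^{r+1}+\eta_h)\,.
\end{equation}
Thirdly, the definition of $I_\tau$ shows that
$\|I_\tau\rho(t)\|\le\|\rho(0)\|+T^{1/2}\|\partial_t\rho\|_{L^2(I;W)}\le c\eta_h$, and
likewise for $\vec\sigma$. The first terms on the right-hand sides of
\eqref{Eq:Sp1}--\eqref{Eq:Sp3} are bounded by \eqref{Eq:Time1} and \eqref{Eq:Embed}.
Since $\pr\chi=0$, the assertion follows.
\end{mproof}

\subsection{Error estimate for a post-processed flux}

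Thm.\ \ref{Thm:Opt} controls the divergence of $\qh$ except for its highest Legendre
coefficient on each subinterval. This coefficient can be recovered from the neighbouring
subintervals. Let $2\tau\le T$. We group consecutive subintervals into patches $J$ with
$2\tau\le|J|\le5\tau$. To do so, we close a patch as soon as its length reaches $2\tau$
and attach any remainder to the last patch. On each patch we define
$\qh^*\in\P_r(J;\vec V_h)$ as the minimizer $\vec v$ of
\begin{equation}
\label{Eq:LS}
\sum_{I_n\subset J}\tau_n\sum_{i=1}^r\hat\omega_i\,\|(\vec v-\qh)(t_{n,i})\|_{\vec V}^2
=\|\pr(\vec v-\qh)\|^2_{L^2(J;\vec V)}\,.
\end{equation}
This is the same scalar least squares fit for each spatial degree of freedom, so no
spatial problem has to be solved.

\begin{theorem}[Post-processed flux]
\label{Thm:Post}
Let (R${}_1$) be satisfied. Then $\qh^*$ is uniquely defined and
\[
\|\vec q-\qh^*\|_{L^2(I;\vec V)}\le c\,\big(M_1\tau^{r+1}+\eta_h+\|Au-P_hAu\|_{L^2(I;W)}\big)\,.
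\]
\end{theorem}

\begin{mproof}
We abbreviate the norm of $L^2(J;\vec V)$ by $\|\cdot\|_J$. Let
$\vec v\in\P_r(J;\vec V)$ have the leading coefficient $\vec a$. On an interval of
length $\ell$, its squared $L^2$ distance from the polynomials of degree $r-1$ equals
$c_r\|\vec a\|_{\vec V}^2\ell^{2r+1}$, where $c_r$ depends on $r$ only. As
$\tau_n\le|J|/2$, it follows that
\[
\|\vec v-\pr\vec v\|_J^2=c_r\|\vec a\|^2_{\vec V}\sum_{I_n\subset J}\tau_n^{2r+1}
\le4^{-r}c_r\|\vec a\|_{\vec V}^2|J|^{2r+1}\le\tfrac14\|\vec v\|_J^2\,.
\]
Hence $\|\vec v\|_J\le2\|\pr\vec v\|_J$, and the minimizer exists and is unique. It also
minimizes \eqref{Eq:LS} over $\P_r(J;\vec V)$, because the $\vec V$-orthogonal projection
onto $\vec V_h$ does not increase \eqref{Eq:LS}. For the Taylor polynomial $\vec v$ of
$\vec q$ on $J$ we conclude that
\[
\|\qh^*-\vec v\|_J\le2\|\pr(\qh^*-\vec v)\|_J\le4\|\pr(\qh-\vec v)\|_J
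\le4\|\pr(\qh-\vec q)\|_J+4\|\vec q-\vec v\|_J\,.
\]
Here $\|\vec q-\vec v\|_J\le c\tau^{r+1}\|\partial_t^{r+1}\vec q\|_J$. It remains to sum
the squares over all patches and to apply Thm.\ \ref{Thm:Opt}.
\end{mproof}

\section{Sharp error estimates for the divergence of the flux}
\label{Sec:Div}

We now return to $\qh$ itself and assume (R${}_2$) throughout. In Subsec.\
\ref{Sec:Princ} the divergence error is reduced to a recursion, up to terms of optimal
order. In Subsec.\ \ref{Sec:Spec} we relate boundary values to the spectrum of $A_h$.
The recursion is then estimated from above and from below, and the results are combined
in Subsec.\ \ref{Sec:Main}. The terms of optimal order are collected in
\[
\Eo=M_2\tau^{r+1}+\eta_h+\|e_h(\partial_t^2u)\|_{L^2(I)}+\|Au-P_hAu\|_{L^\infty(I;W)}+\iota_h\,,
\]
where $\iota_h=\|A_h\theta(0)\|+\|\nabla\cdot\vec b_h\|$ accounts for the initial values.

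\begin{rem}
For \eqref{Eq:IV2} we have $\iota_h=0$. For \eqref{Eq:IV1} the definitions give
\[
\iota_h\le2\|\nabla\cdot(\vec q_0-\Gh u_0)\|+\|\nabla\cdot(\vec q_0-\vec P_h\vec q_0)\|\,.
\]
This is of order $h^{p+1}$ whenever the two projections approximate the divergence with
optimal order. If $\vec D$ is a constant multiple of the identity, then
$\Gh u_0=\vec P_h\vec q_0$, and this is the property of $\vec P_h$ that is used in
\cite{BRK}. In general, \eqref{Eq:Inv} and \eqref{Eq:Init} give
$\iota_h\le c\hm^{-1}e_h(u_0)$.
\end{rem}

\subsection{The principal part of the error}
\label{Sec:Princ}

With the numbers $\kappa_i$ of Lemma \ref{Lem:Time} we put
\[
F=\kappa_1A\partial_t^{r+1}u+\kappa_2\partial_t^{r+2}u
=\kappa_1\partial_t^{r+1}f+(\kappa_2-\kappa_1)\partial_t^{r+2}u\,.
\]
By (R${}_2$) it holds that
\begin{equation}
\label{Eq:F}
\|F\|_{H^1(I;H^1(\Omega))}\le cM_2\qquad\text{and}\qquad
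F=\kappa_1\partial_t^{r+1}f\quad\text{on }\partial\Omega\times I\,.
\end{equation}
We define $Y_n\in W_h$ by $Y_0=0$ and
\begin{equation}
\label{Eq:Y}
Y_n=R(\tau_nA_h)Y_{n-1}+\tau_n^{r+1}S(\tau_nA_h)P_hF(t_n)\,,
\end{equation}
and we put $|Y|=(\sum_{n=1}^N\tau_n\|Y_{n-1}\|^2)^{1/2}$.

\begin{lemm}
\label{Lem:Princ}
The error $e=\nabla\cdot(\vec q-\qh)$ satisfies
\[
\|e\|_{L^2(I;W)}+\Eo\simeq|Y|+\Eo\qquad\text{and}\qquad
\|e\|_{L^\infty(I;W)}\le c\big(\max_n\|Y_n\|+\Eo\big)\,,
\]
with constants that do not depend on the solution.
\end{lemm}

\begin{mproof}
Let $\xi_n=P_h\partial_t\rho(t_n)$. By \eqref{Eq:Time2}, the right-hand side of
\eqref{Eq:ErrEq} can be written on $I_n$ as
$g=\tau_n^{r+1}P_hF(t_n)L_{n,r-1}+\xi_n+g_n$, where
\[
\|g_n\|_{L^\infty(I_n;W)}\le c\int_{I_n}\Big(\tau^{r+1}\|A\partial_t^{r+2}u\|
+\tau^{r+1}\|\partial_t^{r+3}u\|+\|\partial_t^2\rho\|\Big)\ud t\,.
\]
Together with the embedding $H^1(I;W)\subset C(\overline I;W)$ this gives
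\begin{equation}
\label{Eq:Rem}
\max_n\|\xi_n\|+\sum_{n=1}^N\big(\|\xi_n-\xi_{n-1}\|+\|g_n\|_{L^\infty(I_n;W)}\big)
+\|g\|_{L^\infty(I;W)}\le c\Eo\,.
\end{equation}
We apply Lemma \ref{Lem:Step} to the functions \eqref{Eq:Mode}. The equation in that
lemma is unchanged if the same constant is subtracted from $y$ and $g$. By linearity we
obtain
\[
A_h\theta(t_n)-\xi_n=R(\tau_nA_h)\big(A_h\theta(t_{n-1})-\xi_n\big)
+\tau_n^{r+1}S(\tau_nA_h)P_hF(t_n)+\widetilde g_n
\]
with $\|\widetilde g_n\|\le c\|g_n\|_{L^\infty(I_n;W)}$. Since $|R|<1$, the differences
$Z_n=A_h\theta(t_n)-\xi_n-Y_n$ satisfy
$\|Z_n\|\le\|Z_{n-1}\|+\|\xi_n-\xi_{n-1}\|+\|\widetilde g_n\|$. From \eqref{Eq:Rem} and
$\|Z_0\|\le\iota_h+\|\xi_0\|$ we conclude that
\begin{equation}
\label{Eq:Nodal}
\max_n\|A_h\theta(t_n)-Y_n\|\le c\Eo\,.
\end{equation}
By \eqref{Eq:Sp3} and \eqref{Eq:Time1} we have $\|e+A_h\theta\|_{L^\infty(I;W)}\le c\Eo$.
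The first assertion now follows from \eqref{Eq:Equiv} for $y=A_h\theta$, along with
\eqref{Eq:Theta} and \eqref{Eq:Nodal}. The second one follows from the first estimate in
\eqref{Eq:Step}, along with \eqref{Eq:Rem} and \eqref{Eq:Nodal}.
\end{mproof}

\subsection{Boundary values and the discrete spectrum}
\label{Sec:Spec}

For $\Lambda>0$ let $E_\Lambda$ be the orthogonal projection of $W$ onto the span of the
eigenfunctions of $A_h$ with eigenvalues greater than $\Lambda$. The next lemma shows
that $\|E_\Lambda w\|$ decays like $\Lambda^{-1/4}$ for $w\in H^1(\Omega)$. If the trace
of $w$ does not vanish, it decays no faster in the range resolved by the mesh. The
exponent $1/4$ is also behind the fractional orders in \cite{OR,LO}. Here we need it for
the discrete mixed operator, in both directions and without any loss.

\begin{lemm}
For $w\in H^1_0(\Omega)$ it holds that
\begin{equation}
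\label{Eq:Spec0}
\|A_h^{1/2}P_hw\|\le c\|w\|_1\,.
\end{equation}
For $w\in H^1(\Omega)$, $\Lambda>0$ and $\alpha\in\{\frac12,1\}$ it holds that
\begin{equation}
\label{Eq:Spec1}
\|E_\Lambda w\|\le c\Lambda^{-1/4}\|w\|_1\,,\qquad
\|\min\{A_h,\Lambda\}^\alpha P_hw\|\le c\Lambda^{\alpha-1/4}\|w\|_1\,.
\end{equation}
If further $\vec v\in\vec C^1(\overline\Omega)$, $h\le\varepsilon\le1$ and
$\Lambda=\delta\varepsilon^{-2}$ with $\delta>0$, then
\begin{equation}
\label{Eq:Spec2}
\Big|\int_{\partial\Omega}w\,\vec v\cdot\vec n\ud s\Big|
\le c\|\vec v\|_{\vec C^1(\overline\Omega)}
\Big(\varepsilon^{-1/2}\|E_\Lambda w\|+(\varepsilon^{1/2}+\delta^{1/4})\|w\|_1\Big)\,.
\end{equation}
\end{lemm}

\begin{mproof}
The estimate \eqref{Eq:Spec0} holds since
$\|A_h^{1/2}P_hw\|=\|\Gh w\|_*\le\|\vec D\nabla w\|_*$.

For $0<\varepsilon\le1$ let
$\zeta(\vec x)=\max\{0,1-\operatorname{dist}(\vec x,\partial\Omega)/\varepsilon\}$ and
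$\Omega_\varepsilon=\{\vec x\in\Omega\mid\zeta(\vec x)>0\}$. Flattening the Lipschitz
boundary locally and using $H^1\subset L^\infty$ in the transversal variable gives the
well-known inequality
\begin{equation}
\label{Eq:Strip}
\|w\|_{L^2(\Omega_\varepsilon)}\le c\varepsilon^{1/2}\|w\|_1\qquad\text{for }w\in H^1(\Omega)\,.
\end{equation}
Consequently, $\|\zeta w\|\le c\varepsilon^{1/2}\|w\|_1$ and
$\|\zeta w\|_1\le c\varepsilon^{-1/2}\|w\|_1$. As $(1-\zeta)w\in H^1_0(\Omega)$, we get
from \eqref{Eq:Spec0} that
\[
\|E_\Lambda w\|\le\|\zeta w\|+\Lambda^{-1/2}\|A_h^{1/2}P_h((1-\zeta)w)\|
\le c\big(\varepsilon^{1/2}+(\Lambda\varepsilon)^{-1/2}\big)\|w\|_1\,.
\]
For $\Lambda\ge1$ the choice $\varepsilon=\Lambda^{-1/2}$ proves the first bound in
\eqref{Eq:Spec1}. For $\Lambda<1$ this bound is trivial. The second one follows from
\[
\|\min\{A_h,\Lambda\}^\alpha P_hw\|^2
=\int_0^\Lambda2\alpha s^{2\alpha-1}\|E_sw\|^2\ud s\le c\Lambda^{2\alpha-1/2}\|w\|_1^2\,.
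\]

To prove \eqref{Eq:Spec2}, we normalize $\vec v$ and put
$\vec v_\varepsilon=\zeta\vec v$. Then $\|\vec v_\varepsilon\|\le c\varepsilon^{1/2}$ and
$\|\vec v_\varepsilon\|_1\le c\varepsilon^{-1/2}$ by \eqref{Eq:Strip}. By
\eqref{Eq:Approx} and $h\le\varepsilon$ also
$\|\vec\Pi_h\vec v_\varepsilon\|\le c\varepsilon^{1/2}$. For
$w^-=P_hw-E_\Lambda w\in W_h$ we have
$\la w^-,\nabla\cdot\vec v_\varepsilon\ra=\la w^-,\nabla\cdot\vec\Pi_h\vec v_\varepsilon\ra$.
The divergence theorem therefore gives
\begin{align*}
\int_{\partial\Omega}w\,\vec v\cdot\vec n\ud s
&=\la\nabla w,\vec v_\varepsilon\ra+\la w-P_hw,\nabla\cdot\vec v_\varepsilon\ra\\
&\quad+\la E_\Lambda w,\nabla\cdot\vec v_\varepsilon\ra
+\la\vec D^{-1}\Gh w^-,\vec\Pi_h\vec v_\varepsilon\ra\,.
\end{align*}
The first two terms are bounded by $c\varepsilon^{1/2}\|w\|_1$ and the third one by
$c\varepsilon^{-1/2}\|E_\Lambda w\|$. Since
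$\|\Gh w^-\|_*=\|A_h^{1/2}w^-\|\le\|\min\{A_h,\Lambda\}^{1/2}P_hw\|$, the last term is
bounded by $c\Lambda^{1/4}\varepsilon^{1/2}\|w\|_1=c\delta^{1/4}\|w\|_1$.
\end{mproof}

\subsection{Upper bounds for the error}

The time mesh enters through the number
\begin{equation}
\label{Eq:Mu}
\mu=1\quad\text{for even }r\,,\qquad\qquad
\mu=\sum_{n=2}^N|\tau_n-\tau_{n-1}|\le2T\quad\text{for odd }r\,.
\end{equation}
For odd $r$ we have $\mu=0$ for equidistant steps and $\mu\le\tau$ for monotone steps.

\begin{theorem}[Upper bound]
\label{Thm:Upper}
Let (R${}_2$) be satisfied. Then it holds on every time mesh that
\[
\|\vec q-\qh\|_{L^2(I;\vec V)}
\le c\,\Eo+cM_2\min\big\{\mu\,\tau^{r+1/2},\,\tau^{r+2}\hm^{-3/2}\big\}\,.
\]
If $\partial_t^{r+1}f=0$ on $\partial\Omega\times I$, the last term can be omitted. With
$\mu$ replaced by $1$, both assertions also hold in the norm of $L^\infty(I;\vec V)$.
\end{theorem}

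\begin{mproof}
By Thm.\ \ref{Thm:Opt} and Lemma \ref{Lem:Princ} it suffices to estimate the $Y_n$. Let
$F^1=F(t_1)$ and $F^k=F(t_k)-F(t_{k-1})$ for $k\ge2$. By \eqref{Eq:F} we have
$\sum_k\|F^k\|_1\le cM_2$. For $\lambda>0$ we write $R_n=R(\tau_n\lambda)$ and define
\[
\Phi_{n,k}(\lambda)=0\quad\text{for }n<k\,,\qquad
\Phi_{n,k}(\lambda)=R_n\Phi_{n-1,k}(\lambda)+\tau_n^{r+1}S(\tau_n\lambda)\quad\text{for }n\ge k\,.
\]
Then the solution of \eqref{Eq:Y} is
\begin{equation}
\label{Eq:YPhi}
Y_n=\sum_{k=1}^N\Phi_{n,k}(A_h)P_hF^k\,.
\end{equation}

Firstly, let $r$ be arbitrary. The first inequality in \eqref{Eq:RS1} gives
$|\Phi_{n,k}|\le\tau^{r+1}(1+\tau\lambda)$ by induction. From $|R|<1$ and $S\le2$ we also
get $|\Phi_{n,k}|\le2T\tau^r$. Together,
\begin{equation}
\label{Eq:Phi1}
|\Phi_{n,k}(\lambda)|\le c\tau^{r+1}\big(1+\tau\min\{\lambda,\tau^{-2}\}\big)\,.
\end{equation}
On the spectrum of $A_h$ we have $\min\{\lambda,\tau^{-2}\}\le c\min\{\lambda,\Lambda\}$
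with $\Lambda=\max\{\tau,\hm\}^{-2}$. Thus \eqref{Eq:YPhi} and \eqref{Eq:Spec1} with
$\alpha=1$ yield
\[
\max_n\|Y_n\|\le cM_2\big(\tau^{r+1}+\tau^{r+2}\Lambda^{3/4}\big)
=cM_2\big(\tau^{r+1}+\min\{\tau^{r+1/2},\tau^{r+2}\hm^{-3/2}\}\big)\,.
\]
If $\partial_t^{r+1}f$ vanishes on the boundary, then $F^k\in H^1_0(\Omega)$ by
\eqref{Eq:F}. In this case we use $\tau\min\{\lambda,\tau^{-2}\}\le\lambda^{1/2}$ and
\eqref{Eq:Spec0} to obtain $\max_n\|Y_n\|\le cM_2\tau^{r+1}$. This proves all assertions
with $\mu$ replaced by $1$.

Secondly, let $r$ be odd. We claim that
\begin{equation}
\label{Eq:Phi2}
\Big(\sum_{n=1}^N\tau_n|\Phi_{n-1,k}(\lambda)|^2\Big)^{1/2}
\le c\tau^{r+1}\big(1+\mu\min\{\lambda,\tau^{-2}\}^{1/2}\big)\,.
\end{equation}
For $\tau\lambda\le1$ this follows from \eqref{Eq:Phi1}. Let $\tau\lambda>1$. As in the
theory of B-convergence \cite{BHV,Kra}, we subtract the fixed point of each step. The
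function $\phi(s)=s^{r+1}/\Be(1/(s\lambda))$ satisfies $0<\phi(s)\le s^{r+1}$ and
$0<\phi'(s)\le(2r+1)s^r$, since $\Be(x)\ge1$ and $0\le x\Be'(x)\le r\Be(x)$. By
\eqref{Eq:RS3} the recursion reads
$\Phi_{n,k}-\phi(\tau_n)=R_n(\Phi_{n-1,k}-\phi(\tau_n))$. Hence, for $n\ge k$,
\begin{equation}
\label{Eq:Phi3}
\Phi_{n-1,k}=\phi(\tau_n)-\sum_{j=k}^n\Delta_j\prod_{l=j}^{n-1}R_l\,,
\end{equation}
where $\Delta_k=\phi(\tau_k)$ and $\Delta_j=\phi(\tau_j)-\phi(\tau_{j-1})$ for $j>k$.
These numbers satisfy $\sum_j|\Delta_j|\le c\tau^r(\tau+\mu)$. The second inequality in
\eqref{Eq:RS1} and $\tau\lambda>1$ imply $\tau_n\le c\tau^2\lambda(1-R_n^2)$. By
telescoping,
\[
\sum_{n=j}^N\tau_n\prod_{l=j}^{n-1}R_l^2\le\min\{T,c\tau^2\lambda\}
\le c\tau^2\min\{\lambda,\tau^{-2}\}\,.
\]
Minkowski's inequality applied to \eqref{Eq:Phi3} now proves \eqref{Eq:Phi2}. Finally,
we apply Minkowski's inequality to \eqref{Eq:YPhi}, expand each $P_hF^k$ in
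eigenfunctions of $A_h$, and use \eqref{Eq:Phi2} and \eqref{Eq:Spec1} with
$\alpha=\frac12$ and $\Lambda=\tau^{-2}$. This gives
$|Y|\le cM_2\tau^{r+1}(1+\mu\tau^{-1/2})$ and completes the proof.
\end{mproof}

\subsection{Lower bounds for the error}

\textbf{Mesh condition (M).}
\emph{There is a constant $c_0>0$ such that $\tau_n\ge c_0\tau$ for all $n$ and, if $r$
is odd, $\tau_n-\tau_{n-1}\ge c_0\,\mu\tau$ for all even $n$.}

\medskip
For even $r$ this is quasi-uniformity. For odd $r$ it is satisfied by the alternating
steps
\begin{equation}
\label{Eq:Alt}
\tau_n=(1-\beta)\tau\quad\text{for odd }n\,,\qquad\tau_n=\tau\quad\text{for even }n\,,
\end{equation}
with $N\ge2$, uniformly in $\beta\in[0,\frac12]$. In this case
$\mu=(N-1)\beta\tau\simeq\beta$.

\begin{theorem}[Lower bound]
\label{Thm:Lower}
Let (R${}_2$) and (M) be satisfied. Suppose that $\partial_t^{r+1}f$ does not vanish
identically on $\partial\Omega\times I$. Then it holds that
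\[
\mu\,\tau^{r+2}(\tau+h)^{-3/2}\le C\big(\|\nabla\cdot(\vec q-\qh)\|_{L^2(I;W)}+\Eo\big)\,.
\]
\end{theorem}

\begin{mproof}
Let $\varepsilon=\tau+h$. Since $M_2>0$, by Lemma \ref{Lem:Princ} it suffices to show
that
\begin{equation}
\label{Eq:Goal}
\mu\,\tau^{r+2}\varepsilon^{-3/2}\le C(|Y|+\tau^{r+1})\,.
\end{equation}
We may assume that $\varepsilon\le\varepsilon_0$ for a fixed $\varepsilon_0\in(0,1]$,
chosen below, because \eqref{Eq:Goal} is trivial otherwise.

By \eqref{Eq:F} and $\kappa_1\ne0$, the trace of $F$ does not vanish identically. The
traces of smooth fields are dense in $\vec L^2(\partial\Omega)$. Hence there is some
$\vec v\in\vec C^1(\overline\Omega)$ such that
$\gamma(t)=\int_{\partial\Omega}F(t)\,\vec v\cdot\vec n\ud s$ is a nonzero element of
$H^1(I)$. We fix $\psi\in C^1_c(0,T)$ with $\psi\gamma\ge0$ and
$\int_0^T\psi\gamma\ud t=1$. Neither $\vec v$ nor $\psi$ depends on the meshes. We put
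\[
a_n=(-1)^{rn}\tau_n^{r+1}\,,\qquad\overline F=\sum_{n=1}^Na_n\psi(t_n)F(t_n)\,,
\]
and estimate the high frequency part of $\overline F$ from below and from above.

Firstly, (M) and \eqref{Eq:Mu} imply for both parities of $r$ that
\[
a_{n-1}+a_n\ge c_0^{r+1}\mu\tau^{r+1}\quad\text{for even }n\,,\qquad
\sum_{n\text{ even}}(a_{n-1}+a_n)\le c\mu\tau^r\,.
\]
We group the terms of $\overline F$ in pairs. An unpaired last term vanishes since
$\psi(T)=0$. Thus
\[
\overline F=\sum_{n\text{ even}}(a_{n-1}+a_n)(\psi F)(t_n)
-\sum_{n\text{ even}}a_{n-1}\int_{I_n}\partial_t(\psi F)\ud t\,.
\]
The $H^1(\Omega)$ norm of the second sum is at most $C\tau^{r+1}$. Since
$\psi\gamma\in H^1(I)$ is nonnegative, comparison with a Riemann sum gives
$2\tau\sum_{n\text{ even}}(\psi\gamma)(t_n)\ge1-C\tau$. It follows that
\[
\|\overline F\|_1\le C(\mu\tau^r+\tau^{r+1})\,,\qquad
\int_{\partial\Omega}\overline F\,\vec v\cdot\vec n\ud s\ge\tfrac12c_0^{r+1}\mu\tau^r-C\tau^{r+1}\,.
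\]
We insert both bounds into \eqref{Eq:Spec2}, with $\Lambda=\delta\varepsilon^{-2}$ and
$0<\delta\le1$, and get
\[
\mu\tau^r\le C\varepsilon^{-1/2}\|E_\Lambda\overline F\|
+C(\varepsilon^{1/2}+\delta^{1/4})\mu\tau^r+C\tau^{r+1}\,,
\]
where $C$ does not depend on $\delta$. Now we fix $\delta$ and $\varepsilon_0$ so small
that the middle term can be absorbed. Then
\begin{equation}
\label{Eq:Low1}
\mu\tau^r\le C\varepsilon^{-1/2}\|E_\Lambda\overline F\|+C\tau^{r+1}\,.
\end{equation}

Secondly, let $\widetilde Y_n=(-1)^{rn}E_\Lambda Y_n$. The recursion \eqref{Eq:Y} gives
\[
2a_nE_\Lambda F(t_n)=\widetilde Y_n-\widetilde Y_{n-1}
+\big(1-(-1)^rR(\tau_nA_h)\big)\widetilde Y_{n-1}
+a_n\big(2-S(\tau_nA_h)\big)E_\Lambda F(t_n)\,.
\]
By \eqref{Eq:RS2} and (M), the two operators in parentheses are bounded on the range of
$E_\Lambda$ by $c/(\tau_n\Lambda)\le C\tau_n\varepsilon^2\tau^{-2}$. We multiply the
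identity by $\psi(t_n)$ and sum over $n$. Since $\widetilde Y_0=0$ and $\psi(t_N)=0$,
summation by parts shows that
\[
\Big\|\sum_{n=1}^N\psi(t_n)(\widetilde Y_n-\widetilde Y_{n-1})\Big\|
=\Big\|\sum_{n=1}^N\big(\psi(t_n)-\psi(t_{n-1})\big)\widetilde Y_{n-1}\Big\|
\le C\sum_{n=1}^N\tau_n\|Y_{n-1}\|\,.
\]
With $\varepsilon\ge\tau$ and the Cauchy--Schwarz inequality we arrive at
\begin{equation}
\label{Eq:Low2}
\|E_\Lambda\overline F\|
\le C\varepsilon^2\tau^{-2}\sum_{n=1}^N\tau_n\big(\|Y_{n-1}\|+\tau^{r+1}\big)
\le C\varepsilon^2\tau^{-2}\big(|Y|+\tau^{r+1}\big)\,.
\end{equation}
Finally, we insert \eqref{Eq:Low2} into \eqref{Eq:Low1} and multiply by
$\tau^2\varepsilon^{-3/2}\le1$. This proves \eqref{Eq:Goal}.
\end{mproof}

\subsection{Rates of convergence of the fully discrete scheme}
\label{Sec:Main}

\begin{theorem}[Rates of convergence]
\label{Thm:Main}
Let $r\ge1$ and $p\ge0$. Let the solution of \eqref{Eq:Prob} satisfy (R${}_1$), and let
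$u$ and the components of $\vec q$ belong to $H^1(I;H^{p+1}(\Omega))$.
\begin{itemize}
\item[(a)] On every time mesh it holds that
\[
\|u-\uh\|_{L^\infty(I;W)}+\|\vec q-\qh\|_{L^\infty(I;\vec L^2(\Omega))}\le C(\tau^{r+1}+h^{p+1})\,.
\]
If $\nabla\cdot\vec q\in L^2(I;H^{p+1}(\Omega))$ and $2\tau\le T$, the same bound holds
for $\|\vec q-\qh^*\|_{L^2(I;\vec V)}$.
\end{itemize}
Suppose in addition that (R${}_2$) holds, that $u$ and the components of $\vec q$ belong
to $H^2(I;H^{p+1}(\Omega))$, and that $\nabla\cdot\vec q\in L^\infty(I;H^{p+1}(\Omega))$.
Let the initial values be \eqref{Eq:IV2}, or \eqref{Eq:IV1} with $\iota_h\le Ch^{p+1}$.
\begin{itemize}
\item[(b)] On every time mesh it holds with $\mu$ from \eqref{Eq:Mu} that
\[
\|\vec q-\qh\|_{L^2(I;\vec V)}\le C\Big(\tau^{r+1}+h^{p+1}
+\min\big\{\mu\,\tau^{r+1/2},\,\tau^{r+2}\hm^{-3/2}\big\}\Big)\,.
\]
The last term can be omitted if $\partial_t^{r+1}f=0$ on $\partial\Omega\times I$.
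\item[(c)] Suppose that $\partial_t^{r+1}f$ does not vanish identically on
$\partial\Omega\times I$ and that (M) holds. Let $c_1>0$. If $h\le c_1\tau$, or if $r$ is
even and $h\le c_1\hm$, then
\[
\|\vec q-\qh\|_{L^2(I;\vec V)}+\tau^{r+1}+h^{p+1}\;\simeq\;
\frac{\mu\,\tau^{r+2}}{(\tau+h)^{3/2}}+\tau^{r+1}+h^{p+1}\,.
\]
\end{itemize}
\end{theorem}

\begin{mproof}
By \eqref{Eq:Ell} we have $\eta_h\le Ch^{p+1}$. Part (a) then follows from Thm.\
\ref{Thm:Opt}, Thm.\ \ref{Thm:Post} and \eqref{Eq:Approx}. Under the additional
assumptions we have $\Eo\le C(\tau^{r+1}+h^{p+1})$, so that (b) follows from Thm.\
\ref{Thm:Upper}. In both cases of (c) the minimum in (b) is bounded by
$C\mu\tau^{r+2}(\tau+h)^{-3/2}$. The reverse inequality is given by Thm.\ \ref{Thm:Lower}.
\end{mproof}

\begin{cor}
Let the assumptions of Thm.\ \ref{Thm:Main}\,(b) be satisfied for a family of spatial
meshes with $h\to0$, and let the time steps be equidistant. Then the estimate
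\[
\|\vec q-\qh\|_{L^2(I;\vec V)}\le C(\tau^{r+1}+h^{p+1})
\]
holds uniformly in $\tau$ and $h$ if and only if $r$ is odd or $\partial_t^{r+1}f=0$ on
$\partial\Omega\times I$.
\end{cor}

\begin{mproof}
Sufficiency follows from part (b), since $\mu=0$ for odd $r$. In the remaining case we
let $\tau\to0$ and choose $h\le\tau^{r+1}$. The estimate and part (c) would then imply
$\tau^{r+1/2}\le C\tau^{r+1}$, which is impossible.
\end{mproof}

\begin{rem}
By part (b), the optimal order also holds for all $r$ and all time meshes under the step
size restriction $\tau\le c\,\hm^{3/2}$. By part (c), the exponent $3/2$ cannot be
lowered in general.
\end{rem}

\section{Examples}
\label{Sec:Ex}

We apply Thm.\ \ref{Thm:Main} in the setting of the convergence study in
\cite[Sec.\ 5.1]{BRK}. The rates stated here are consequences of the theorem; no new
computations are reported. Let $\Omega=(0,1)^2$, $T=1$ and $\vec D=\vec I$, and consider
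uniform square meshes with $\tau\simeq h$. We prescribe
$u(\vec x,t)=\sin(10\pi t)\,\varphi(\vec x)$. Since $u_0=0$, the initial values
\eqref{Eq:IV1} and \eqref{Eq:IV2} coincide. The statements therefore apply to the scheme
of \cite{BRK} without modification.

\subsection{Equidistant time steps}

Let $r=p=2$. In \cite{BRK} the profile $\varphi=\sin(\pi x_1)\sin(\pi x_2)$ is used. It
is an eigenfunction of $A$, so that $f$ vanishes on $\partial\Omega$. Thm.\
\ref{Thm:Main}\,(b) gives $\|\vec q-\qh\|_{L^2(I;\vec V)}\le C\tau^3$, which proves the
rate measured there. Now let
\begin{equation}
\label{Eq:Bubble}
\varphi(\vec x)=x_1(1-x_1)\,x_2(1-x_2)\,.
\end{equation}
On $\partial\Omega$ we then have $f=2\sin(10\pi t)\big(x_1(1-x_1)+x_2(1-x_2)\big)$, and
$\partial_t^3f$ does not vanish there. For all sufficiently small $\tau$, parts (c) and
(a) of Thm.\ \ref{Thm:Main} yield
\[
\|\vec q-\qh\|_{L^2(I;\vec V)}\simeq\tau^{5/2}\qquad\text{and}\qquad
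\|\vec q-\qh^*\|_{L^2(I;\vec V)}\le C\tau^3\,.
\]
Here $u(t)\in W_h$ and $\vec q(t)\in\vec V_h$ for all $t$. The loss is thus caused by
the time discretization alone.

\subsection{Alternating time steps}

Let $r=p$ be odd and let $\varphi$ be given by \eqref{Eq:Bubble}. Equidistant steps give
the order $r+1$ in $L^2(I;\vec V)$. For the steps \eqref{Eq:Alt} with
$\beta=\frac12N^{-\alpha}$ and $0\le\alpha<\frac12$, Thm.\ \ref{Thm:Main}\,(c) gives
\[
\|\vec q-\qh\|_{L^2(I;\vec V)}\simeq\tau^{r+1/2+\alpha}
\]
for all sufficiently small $\tau$. Hence every order in $[r+\frac12,r+1)$ occurs for one
fixed analytic solution on quasi-uniform time meshes.

\section{Conclusions}
\label{Sec:Concl}

The scheme cGP($r$)--MFEM($p$) approximates the scalar variable and the flux with optimal
order in $L^2(\Omega)$, uniformly in time, for general diffusion matrices and arbitrary
time meshes. The divergence of the flux can lose half an order in time, and for smooth
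solutions it loses no more. Whether the loss occurs is decided by the parity of $r$, the
variation of the steps, the relation of $\tau$ to $h$ and the boundary values of
$\partial_t^{r+1}f$. A local fit to the values in the Gauss points removes it. Our proofs
use that the elliptic operator is symmetric and independent of time and that
$\nabla\cdot\vec V_h=W_h$. They do not cover convection, time dependent coefficients or
non-affine cells.

\appendix
\section{Supplementary proofs}

\subsection{Proof of Lemma \ref{Lem:Time}}

By scaling it suffices to consider $I_n=\hat I$. The operators $w\mapsto w-I_\tau w$,
$\mathcal T_1$ and $\mathcal T_2$ are bounded from $W^{1,1}(\hat I;X)$ to
$L^\infty(\hat I;X)$ and vanish on $\P_r(\hat I;X)$. Subtracting a Taylor polynomial of
degree $r$ from $w$ proves \eqref{Eq:Time1}.

Next we evaluate the operators on $L_{r+1}$. From $L_{r+1}'-L_{r-1}'=2(2r+1)L_r$ and
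$L_{r+1}(0)=L_{r-1}(0)$ we get $I_\tau L_{r+1}=L_{r-1}$. Orthogonality and the recurrence
\[
(r+1)L_{r+1}(s)=(2r+1)(2s-1)L_r(s)-rL_{r-1}(s)
\]
show that $\pq L_{r+1}=-\vartheta L_{r-1}$, with $\vartheta=0$ for $\pq=\pr$ and
$\vartheta=r/(r+1)$ for $\pq=\pr^{\mathrm G}$. Hence
$\mathcal T_1L_{r+1}=-(1+\vartheta)L_{r-1}$ and $\mathcal T_2L_{r+1}=-\vartheta L_{r-1}$.
With the positive constant $L_{r+1}^{(r+1)}$ we put
\[
\kappa_1=-(1+\vartheta)/L_{r+1}^{(r+1)}\ne0\,,\qquad\kappa_2=-\vartheta/L_{r+1}^{(r+1)}\,.
\]
Then the left-hand side of \eqref{Eq:Time2} vanishes for $w\in\P_{r+1}(\hat I;X)$.
Subtracting from $w$ its Taylor polynomial of degree $r+1$ at $s=1$ proves
\eqref{Eq:Time2}.\hfill$\blacksquare$

\subsection{Proof of the estimate \eqref{Eq:Ell}}

Let $\vec v=-\vec D\nabla w$ and $\vec s=\vec v-\Gh\Rh w$. For all $\vec v_h\in\vec V_h$
it holds that
\[
\la\vec D^{-1}\vec s,\vec v_h\ra=\la P_hw-\Rh w,\nabla\cdot\vec v_h\ra\,.
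\]
The field $\vec v_h=\vec\Pi_h\vec v-\Gh\Rh w$ is divergence free by \eqref{Eq:Approx} and
the definition of $\Rh$. Testing with it gives
$\|\vec s\|_*\le\|\vec v-\vec\Pi_h\vec v\|_*$. The same identity shows that
$\Gh(P_hw-\Rh w)$ is the $\|\cdot\|_*$-orthogonal projection of $\vec s$ onto $\vec V_h$.
Thus $\|P_hw-\Rh w\|\le c\|\vec s\|_*$ by \eqref{Eq:Poinc}. The assertion now follows from
\eqref{Eq:Approx}.\hfill$\blacksquare$

\end{document}
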